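\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\E}{\mathcal E}

\title{Global fixed points for centralizers without prime ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Franks and Handel on global fixed
points for the centralizer of a disk homeomorphism whose boundary fixed
points are at least two attractors and two repellers. The original proof
depends on the theory of prime ends. Ours uses only the Jordan--Schoenflies
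theorem. We sort the arcs that run from a basin to its frontier into two
classes, and find the fixed point where the class changes.
\end{abstract}

\section{Introduction}

This note concerns groups of homeomorphisms of the closed unit disk
$D\subset\R^2$. We write $\Homeo(D)$ for the group of all such homeomorphisms
and $\Int D$ for $D\setminus\partial D$. Neighborhoods, closures and
frontiers are relative to $D$ unless stated otherwise, and $\Fr A$ is the
frontier of $A$. The points fixed by every element of a group $\G$ are its
\emph{global fixed points}. They form the set $\Fix(\G)$.

A global fixed point allows a smooth action to be studied through its
derivatives, and this is one of the main ways of showing that a group cannot
act on a surface in a prescribed manner (see \cite{MT}). Index arguments,
which find fixed points of one map, do not usually find a point that serves
a whole group. The early existence theorems were for commuting maps (see,
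e.g., \cite{B}, \cite{H} and \cite{FHP}). Franks and Handel
\cite[Theorem~1.1]{FH} proved the following result, in which only one element
has to commute with the others. Our purpose is to give a simpler proof of it.

\begin{thm}[Franks--Handel]\label{main}
Let $f$ be a central element of a group $\G\subset\Homeo(D)$. Assume that
$K=\Fix(f)\cap\partial D$ is finite, that it has at least three points, and
that each of them is attracting or repelling for $f:D\to D$. Then the finite
index subgroup
\[
\G_0=\{g\in\G : g(x)=x \text{ for all } x\in K\}
\]
has a global fixed point in $\Int D$.
\end{thm}

The only earlier proof we know is the original one. It doubles the disk,
compactifies the basin $U$ of an attractor by prime ends, and extends the
action to this compactification. An analysis of the dynamics on the circle of
prime ends yields a common fixed prime end. Results of Mather \cite{M} then
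supply small crosscuts of $U$ that converge to it.

The proof below obtains the small crosscuts directly. We call an arc from $U$
to its frontier \emph{good} or \emph{bad}, according to whether it is
eventually cut off by some image of a fixed segment near a repeller. Moving
along the edge of $U$, we find a short good arc next to a short bad one.
Together they form the required crosscut. There is no doubling, no prime end
and no induced circle action, and the only result we quote is the
Jordan--Schoenflies theorem.

Several ingredients are not new. From \cite{FH} we take the replacement of
$g$ by $f^mg$, the use of an arc near a repeller, and the plan of finding the
fixed point as a limit of small crosscuts that meet their images. The last
idea goes back to Cartwright and Littlewood \cite{CL}. Brouwer's elementary
proof of their fixed point theorem, as presented by Guillou
\cite[\S\S2--3]{G}, builds small crosscuts from short segments to a
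continuum, and considers whether the region cut off and its image are nested
or disjoint. We do both of these things. That proof ends with an index
computation for a single map. What we add is the division into good and bad
arcs, which selects one crosscut for all the maps at once, and a direct
argument that this crosscut meets its images.

Commutativity is used only in the first reduction, so the same proof gives
the following statement.

\begin{thm}\label{basins}
Let $f$ and $K$ be as in Theorem~\ref{main}. Let $p$ be an attractor and $q$
a repeller that are adjacent in $K$, with basins $U$ and $V$. There is a
point $y\in\Fr U\cap\Fr V\cap\Int D$ that is fixed by every $h\in\Homeo(D)$
for which $p$ is attracting with basin $U$ and $q$ is repelling with
basin~$V$.
\end{thm}

\section{A Global Fixed Point Theorem}\label{sec:proof}

We first recall what is needed about attractors and about the plane.

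A fixed point $p$ of $f$ is \emph{attracting} if $f^n\to p$ uniformly on a
neighborhood of $p$. Its \emph{basin} is $U=\{x: f^n(x)\to p\}$. This set is
the union of the preimages, under iterates of $f$, of the interior of that
neighborhood. So $U$ is open and $f^n\to p$ uniformly on compact subsets of
$U$. \emph{Repelling} fixed points and their basins are defined by using
$f^{-1}$ in place of $f$. The next lemma condenses Lemmas 2.1 and 2.2 of
\cite{FH}.

\begin{lemma}\label{power}
Let $p$ be an attracting fixed point of $f$ with basin $U$, and let
$g\in\Homeo(D)$ fix $p$ and commute with $f$. Then $g(U)=U$, and for all
large $m$ the point $p$ is attracting for $h=f^mg$ with basin $U$.
\end{lemma}

\begin{proof}
The identity $f^ng=gf^n$ gives $g(U)=U$. Let $N\subset U$ be a compact
neighborhood of $p$. For large $m$ we have $h(N)=f^m(g(N))\subset f(N)$.
Since $h$ commutes with $f$, induction gives $h^n(N)\subset f^n(N)$, so $p$
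is attracting for $h$. If $x\in U$, then $f^j(x)\in N$ for some $j$, and
$h^n(x)\in f^{n-j}(N)$ tends to $p$. Conversely, an $h$-orbit that tends to
$p$ enters the $h$-invariant set $U$, and so lies in it.
\end{proof}

The Jordan--Schoenflies theorem \cite{Mo} says that any simple closed curve
in the plane is carried to a round circle by a homeomorphism of the plane.
Let $X$ be homeomorphic to a closed half-plane, so that its one point
compactification is a closed disk. The theorem has the following standard
consequences.

\begin{itemize}
\item[(S1)] A properly embedded half-line that meets $\partial X$ only at its
initial point divides $X$ into two components, each containing one half of
$\partial X$.
\item[(S2)] A properly embedded line $\alpha\subset X\setminus\partial X$
divides $X$ into two components, each with frontier $\alpha$ in $X$. If $Z$
is the one that misses $\partial X$, called the \emph{inside} of $\alpha$,
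then $Z\cup\alpha$ is a closed half-plane with boundary $\alpha$.
\end{itemize}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
Since $K$ has at least three points, $\G_0$ preserves each component of
$\partial D\setminus K$. On such a component $f$ moves all points from one
end toward the other. Hence attractors and repellers alternate, and every
point of $\partial D$ lies in the basin of a point of $K$. Choose three
distinct consecutive points $q,p,q'$ of $K$ with $p$ attracting, and write
$(q,p)$ and $(p,q')$ for the open arcs between them. Let $U$ and $V$ be the
basins of $p$ and $q$. Both are $\G_0$-invariant by Lemma~\ref{power}, and
$U\cap\partial D=(q,p)\cup\{p\}\cup(p,q')$.

Let $\HH$ be the set of $h\in\G_0$ for which $p$ is attracting with basin $U$
and $q$ is repelling with basin $V$. Then $f\in\HH$. Given $g\in\G_0$,
Lemma~\ref{power}, applied to $f,g$ and to $f^{-1},g^{-1}$, shows that
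$f^mg\in\HH$ for large $m$. It therefore suffices to find a point of $\Int D$
that is fixed by all of $\HH$.

Let $\delta$ be a short chord of $D$ that cuts off a closed neighborhood
$N\subset U$ of $p$, and choose $j>0$ with $f^j(N)\subset N\setminus\delta$.
The disks $f^{-jk}(N)$, $k\ge0$, exhaust $U$. By the Schoenflies theorem,
each is obtained from the one before by attaching a rectangle along the image
of $\delta$. So $U$ is a closed half-plane with boundary $U\cap\partial D$.

\medskip
\noindent\emph{Step 1: good and bad rays.}
Take a chord in $V\setminus\{q\}$ whose endpoints are close to $q$ and on
opposite sides of it. One endpoint $c$ lies in $(q,p)$ and the other is not
in $U$. Let $\gamma$ be the part of the chord from $c$ up to, but not
including, its first point outside $U$. By (S1), $U\setminus\gamma$ has two
components, $W\supset(q,c)$ and $P\supset\{p\}\cup(p,q')$. Let
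$\gamma_n,W_n,P_n$ be the images of $\gamma,W,P$ under $f^n$. We need two
facts.

\begin{enumerate}
\item[(1)] If $A$ is a compact subset of $V$, or a single point of $D$, then
$A$ misses $\overline{\gamma_n}$ for all large $n$.
\item[(2)] If $g\in\G_0$, then $g(W)\subset W_n$ for all large $n$.
\end{enumerate}
Fact (1) holds because $\overline\gamma$ is a compact subset of
$V\setminus\{q\}$, while $f^{-n}$ preserves $V$ and shrinks its compact
subsets to $q$. For (2), take $n$ so large that $\gamma_n$ misses $g(\gamma)$
and its initial point $f^n(c)$ lies in the neighborhood $g(P)$ of $p$. Then
$\gamma_n\subset g(P)$. So the connected set $g(W)$ misses $\gamma_n$. It
contains the points of $(q,p)$ near $q$, and hence lies in $W_n$.

A \emph{ray} is an embedded copy of $[0,1)$ in $U$ that converges to a point
of $\Fr U$. It \emph{ends in} a set if it stays in that set from some point
on. Call a ray \emph{good} if it ends in $g(W)$ for some $g\in\G_0$, and
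\emph{bad} otherwise. Both classes are $\G_0$-invariant. By (2), a good ray
ends in $W_n$ for all large $n$. A bad ray ends in $P_n$ for all large $n$,
since it does not end in $W_n$ and, by (1), its limit point is not on
$\overline{\gamma_n}$.

A \emph{mixed crosscut} is an embedded open arc in $U$ of which one half is a
good ray and the other half is a bad ray. Its two ends lie on opposite sides
of $\gamma_n$ for all large $n$.

\medskip
\noindent\emph{Step 2: small mixed crosscuts.}
Let $\epsilon>0$. As $k\to\infty$, the arc $f^{-k}(\delta)$ leaves every
compact subset of $U$, and its endpoints tend to $q$ and $q'$. So for large
$k$ each of its points is the initial point of a ray of diameter less than
$\epsilon$. At the two endpoints use the arcs of $\partial D$ leading to $q$
and $q'$. Elsewhere use a straight segment to a nearest point of
$D\setminus U$. The ray leading to $q$ along $\partial D$ is good. The one
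leading to $q'$ is bad, because $(p,q')$ is $\G_0$-invariant and misses $W$.

Divide $f^{-k}(\delta)$ into finitely many subarcs of diameter less than
$\epsilon$. One of them has a good ray at one endpoint and a bad ray at the
other. These two rays are eventually disjoint, since they end on opposite
sides of some $\gamma_n$. Erasing loops from a compact part of the path
formed by the rays and the subarc, we obtain a mixed crosscut of diameter
less than $3\epsilon$.

By compactness there are mixed crosscuts $\alpha_i$ that shrink to a single
point $y\in D$. Each $\alpha_i$ meets $\gamma_n$ for all large $n$. Hence
$\overline{\alpha_i}$ meets $V$ but, by (1), is not contained in $V$. It
follows that $\overline{\alpha_i}$ meets $\Fr V$ as well as $\Fr U$, and so
\[
y\in\Fr U\cap\Fr V .
\]
The basins of the attractors are disjoint open sets, and so are the basins of
the repellers. Thus $y$ lies in no basin, and therefore $y\in\Int D$.

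\medskip
\noindent\emph{Step 3: the crosscuts meet their images.}
Let $h\in\HH$, and let $\alpha=\alpha_i$ with $i$ so large that
$\overline\alpha\subset\Int D$. Let $Z$ be the inside of $\alpha$ in $U$.
Then $h(\alpha)$ is a mixed crosscut with inside $h(Z)$. Fix $n$ so that
$\gamma_n$ separates the two ends of $\alpha$ and also those of $h(\alpha)$.

\begin{enumerate}
\item[(a)] \emph{$\gamma_n$ ends in $Z\cap h(Z)$.} The ends of $\alpha$ miss
$\gamma_n$, so $\gamma_n\cap\alpha$ is compact. In the half-plane
$Z\cup\alpha$ these ends can be joined by a path that avoids any given
compact set, and such a path must cross $\gamma_n$. So
$\gamma_n\cap(Z\cup\alpha)$ is not compact, and $\gamma_n$ ends in $Z$. The
same argument applies to $h(\alpha)$.

\item[(b)] \emph{$h(Z)\not\subset Z$.} Otherwise $Z$ would contain a forward
$h$-orbit. That orbit tends to $p$, which is not in the closure of $Z$.

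\item[(c)] \emph{$Z\not\subset h(Z)$.} Otherwise $h^{-k}(Z)\subset Z$ for all
$k\ge0$, and by (a) the ray $h^{-k}(\gamma_n)$ ends in $Z$. This ray starts
on $\partial D$, so it crosses $\alpha$. But $h^{-k}(\gamma_n)$ shrinks to
$q$ as $k\to\infty$, and $q\notin\overline\alpha$.
\end{enumerate}

By (a) and (b), the connected set $h(Z)$ meets both $Z$ and $U\setminus Z$,
so it meets $\alpha$. The connected set $U\setminus h(Z)$ meets $Z$ by (c)
and contains $p\notin Z$, so it also meets $\alpha$. Thus $\alpha$ has points
both in and out of $h(Z)$, and must meet $h(\alpha)$.

We have shown that $\alpha_i\cap h(\alpha_i)\neq\emptyset$ for all large $i$.
Since $\alpha_i$ shrinks to $y$, it follows that $h(y)=y$.
\end{proof}

\begin{remark}
The picture to keep in mind is the time one map of a flow with two sinks and
two sources on $\partial D$ and one saddle in $\Int D$. Then $\Fr U$ consists
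of the saddle, its two stable separatrices, and the points $q$ and $q'$. The
good rays are those that land at $q$ or on the separatrix coming from $q$.
Small mixed crosscuts can occur only near the saddle.
\end{remark}

\section{Applications}

\begin{proof}[\bf Proof of Theorem~\ref{basins}]
Let $\E$ be the group of all homeomorphisms of $D$ that fix $p$ and $q$ and
preserve $U$ and $V$. It contains $f$ and every $h$ in the statement. Its
elements preserve $U\cap\partial D$, and hence each of the arcs $(q,p)$ and
$(p,q')$. Steps 1--3 use no other property of $\G_0$. They therefore apply
with $\E$ in place of $\G_0$, and the point $y$ of Step 2 has the required
properties.
\end{proof}

Franks and Handel apply Theorem~\ref{main} to the universal cover of a
hyperbolic surface, compactified by its circle at infinity. This gives global
fixed points for suitable subgroups of the centralizer of a homeomorphism
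whose isotopy class has a pseudo-Anosov component. Combining these with the
Thurston stability theorem, they prove Morita's theorem that the mapping
class group of a closed surface does not lift to the diffeomorphism group, in
every genus at least three \cite[\S3]{FH}. Those deductions use only the
statement of Theorem~\ref{main}, and we do not repeat them. For the stronger
theorem of Markovic and Markovic--\v{S}ari\'c on lifts to homeomorphisms, see
the short proof by Chen and Salter \cite{CS}, which uses different methods.

\end{document}
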